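\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\journal{}

\begin{document}

\begin{frontmatter}

\title{A Direct Proof of the Boundary Pointwise $C^{1,\alpha}$ and $C^{2,\alpha}$ Regularity for Fully Nonlinear Elliptic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lian and Zhang proved that a viscosity solution of a fully nonlinear elliptic equation is $C^{k,\alpha}$ ($k=1,2$) at a boundary point where the boundary and the data have the corresponding pointwise regularity. We give one short argument for both values of $k$, in the full range of exponents. It uses no compactness, and the second order estimate does not pass through the first order one.
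\end{abstract}

\begin{keyword}
Boundary regularity \sep Fully nonlinear elliptic equation \sep Pucci class \sep Perron's method

\MSC[2020] 35B65 \sep 35J25 \sep 35J60 \sep 35D40
\end{keyword}

\end{frontmatter}

\section{Introduction}\label{S1}
The boundary regularity theory for fully nonlinear elliptic equations goes back to Krylov \cite{Kr}. Silvestre and Sirakov \cite{SS} extended his estimates to viscosity solutions in smooth domains, and Ma and Wang \cite{MW} obtained a pointwise first order estimate on curved boundaries. Lian and Zhang \cite{LZ} then proved the pointwise $C^{1,\alpha}$ and $C^{2,\alpha}$ estimates for every $\alpha$ below the exponent of the flat problem, assuming regularity of the boundary at one point only. They establish equicontinuity and closedness of solutions on varying domains, and then run a compactness argument and an induction for each of the two orders. The second induction requires $Du(0)=0$. The first order theorem is used both to reduce to this case and to keep this condition in the limit. The compactness method also underlies later extensions such as \cite{LWZ,DL}.

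In this paper, we prove both theorems at once and directly. The equicontinuity and closedness lemmas, the two compactness arguments and the intermediate theorem for $Du(0)=0$ are not needed. Two observations make this possible.

The first is that a function in the Pucci class has a kind of harmonic replacement, although it solves no fixed equation: one takes the largest subsolution below a suitable supersolution (Lemma \ref{l-rep}). Used in a half ball inside the domain, this approximates $u$ by a solution of the flat problem, with an error that is linear in the data. The second is that the curvature of the boundary can be subtracted at every scale. The cost is an increase of the boundary values, and it is paid for by the flattening of the boundary under dilation. Thus a single smallness condition reproduces itself (Lemma \ref{l-step}), and the Taylor polynomial is the sum of a geometrically convergent series.

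Several of the ideas come from earlier work. Iterated polynomial approximation is due to Caffarelli \cite{Ca}, and comparison with solutions on a flat boundary is used in \cite{LiZ,LZ}. The polynomial $x_n-Q(x')$ below appears in the final reduction of \cite{LZ}; for iterations with polynomials adapted to the geometry, compare \cite{DS,GWZ}. Lemma \ref{l-rep} combines Ishii's version of Perron's method (see \cite[Section 4]{CIL}) with a translation argument familiar from obstacle problems. The result closest to it is due to Jesus \cite{Je}, who answered a question in \cite{SS} by splitting a function in the Pucci class, by penalization, into a homogeneous part and a part with zero boundary values. We need less than a splitting, namely no equation for the remainder, and we do not use that result.

We study the point $0\in\partial\Omega$, where $\Omega$ is a bounded domain. The following notions are taken from \cite{LZ}; other symbols are listed in Notation \ref{no}.

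\begin{definition}\label{d-f}
Let $f$ be defined on a bounded set whose closure contains $0$. We write $f\in C^{k,\alpha}(0)$ if
\[
|f(x)-P_f(x)|\leq H|x|^{k+\alpha}
\]
on this set, for some $H\geq0$ and some polynomial $P_f$ of degree at most $k$. We fix a pair for which $\|P_f\|+H$ is least, denote this value by $\|f\|_{C^{k,\alpha}(0)}$, and put $f(0)=P_f(0)$.
\end{definition}

\begin{definition}\label{d-b}
Let $k\in\{1,2\}$ and $0<\alpha<1$. The boundary $\partial\Omega$ is $C^{k,\alpha}$ at $0$ with constant $K$ if, after a rotation,
\[
B_1\cap\{x_n>Q(x')+K|x'|^{k+\alpha}\}\subset\Omega\cap B_1\subset\{x_n\geq Q(x')-K|x'|^{k+\alpha}\}.
\]
Here $Q=0$ if $k=1$, and $Q$ is a quadratic form with $|D^2Q|\leq K$ if $k=2$.
\end{definition}

\begin{remark}\label{r-geo}
One may take for $K$ the norm $\|\partial\Omega\|_{C^{k,\alpha}(0)}$ of \cite{LZ}. The boundary need not be a graph. The definition implies that
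\begin{equation}\label{e-geo}
|x_n-Q(x')|\leq K|x|^{k+\alpha},\qquad |x_n|\leq 2K|x|^{1+\alpha}\qquad\mbox{on }\partial\Omega\cap B_1,
\end{equation}
and that the boundary of $\Omega/r$ is $C^{k,\alpha}$ at $0$ with constant $r^{\alpha}K$ for $0<r\leq1$.
\end{remark}

As in \cite{CC}, $M^{\pm}(X,\lambda,\Lambda)$ are the Pucci operators, and $u\in S(\lambda,\Lambda,f)$ means $M^-(D^2u,\lambda,\Lambda)\leq f\leq M^+(D^2u,\lambda,\Lambda)$. An operator $F$ always satisfies $F(0)=0$ and $\lambda|Y|\leq F(X+Y)-F(X)\leq\Lambda|Y|$ for symmetric matrices $X$ and $Y\geq0$. Differential inequalities are understood in the $L^n$-viscosity sense, with test functions in $W^{2,n}_{\rm loc}$. For continuous right-hand sides it is equivalent to use $C^2$ test functions \cite[Proposition 2.9]{CCKS}. Solutions in $\Omega\cap B_1$ are bounded and continuous on $\overline\Omega\cap B_1$. Universal constants are those determined by $n,\lambda,\Lambda$.

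The two theorems of Lian and Zhang read as follows.

\begin{theorem}\label{t-1}
Let $0<\alpha<\alpha_1$, with $\alpha_1$ as in Lemma \ref{l-1}, and let $\partial\Omega$ be $C^{1,\alpha}$ at $0$ with constant $K$. Let
\[
\left\{\begin{aligned}
&u\in S(\lambda,\Lambda,f)&&\mbox{in }\Omega\cap B_1;\\
&u=g&&\mbox{on }\partial\Omega\cap B_1,
\end{aligned}\right.
\]
where $g\in C^{1,\alpha}(0)$ and $\|f\|_{L^n(\Omega\cap B_r)}\leq K_fr^{\alpha}$ for $0<r<1$. Put
\[
E=\|u\|_{L^\infty(\Omega\cap B_1)}+K_f+\|g\|_{C^{1,\alpha}(0)}.
\]
Then there is an affine function $P$ with $\|P\|\leq CE$ and
\[
|u(x)-P(x)|\leq CE|x|^{1+\alpha},\quad\forall~x\in\Omega\cap B_1,
\]
where $C=C(n,\lambda,\Lambda,\alpha)(1+K)^{1+1/\alpha}$.
\end{theorem}

\begin{theorem}\label{t-2}
Let $0<\alpha<\alpha_2$, with $\alpha_2$ as in Lemma \ref{l-2}, and let $\partial\Omega$ be $C^{2,\alpha}$ at $0$ with constant $K$. Let
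\[
\left\{\begin{aligned}
&F(D^2u)=f&&\mbox{in }\Omega\cap B_1;\\
&u=g&&\mbox{on }\partial\Omega\cap B_1,
\end{aligned}\right.
\]
where $g\in C^{2,\alpha}(0)$ and $f\in C^{0,\alpha}(0)$. Put
\[
E=\|u\|_{L^\infty(\Omega\cap B_1)}+\|f\|_{C^{0,\alpha}(0)}+\|g\|_{C^{2,\alpha}(0)}.
\]
Then there is a polynomial $P$ of degree at most $2$ with $\|P\|\leq CE$ and
\[
|u(x)-P(x)|\leq CE|x|^{2+\alpha},\quad\forall~x\in\Omega\cap B_1,
\]
where $C=C(n,\lambda,\Lambda,\alpha)(1+K)^{1+2/\alpha}$.
\end{theorem}

\begin{remark}\label{r-const}
We have corrected two slips in the statements of the arXiv version of \cite{LZ}; the proofs there also lead to the corrected form. First, $\|g\|_{C^{1,\alpha}(0)}$ is printed for $\|g\|_{C^{2,\alpha}(0)}$ in the second theorem. Second, the estimates are stated in a ball whose radius depends on $K$, with $C$ independent of $K$. For $K\leq1$ this follows from the theorems above, but it cannot hold for all $K$.

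To see this, let $n=2$ and $\Omega=B_1\cap\{x_2>-K|x_1|^{k+\alpha}\}$, and let $u$ be harmonic in $\Omega$ with boundary values $\max\{x_2,0\}$. Then $g=0$, $E\leq1$ and $u\geq x_2$. Suppose that $|u-P|\leq C|x|^{k+\alpha}$ near $0$, with $\deg P\leq k$. Then $\partial_2P(0)\geq1$. At the boundary points $(s,-Ks^{k+\alpha})$ we get
\[
|P(s,0)-\partial_2P(0)Ks^{k+\alpha}|\leq(C+o(1))s^{k+\alpha}\quad\mbox{as }s\downarrow0.
\]
This forces $P(s,0)\equiv0$ and $C\geq K$.
\end{remark}

Section \ref{S2} contains the quoted results, a barrier estimate and the replacement lemma. Both theorems are proved in Section \ref{S3}.

\begin{notation}\label{no}
\leavevmode
\begin{enumerate}
\item $x=(x',x_n)\in\mathbb{R}^n$ and $e_n=(0,\dots,0,1)$.
\item $B_r(x_0)$ is an open ball, $B_r=B_r(0)$, $B_r^+=B_r\cap\{x_n>0\}$ and $T_r=B_r\cap\{x_n=0\}$.
\item $\Omega_r=\Omega\cap B_r$ and $(\partial\Omega)_r=\partial\Omega\cap B_r$.
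\item $|X|$ is the operator norm of a matrix $X$, and $\|P\|=\sum_m|D^mP(0)|$ for a polynomial $P$.
\item $\cM^{\pm}(X)=M^{\pm}(X,\lambda/n,\Lambda)$.
\end{enumerate}
\end{notation}

\section{Preliminaries}\label{S2}
We begin with the two known estimates that define $\alpha_1$ and $\alpha_2$. They concern a flat boundary and zero data only, and \cite{LZ} quotes them as well. The first is Krylov's theorem \cite{Kr}; see \cite[Lemma 3.1]{SS} for viscosity solutions. The second is due to Silvestre and Sirakov \cite[Lemma 4.1]{SS}. We fix any exponents for which they hold.

\begin{lemma}\label{l-1}
There are universal $\alpha_1\in(0,1)$ and $C$ with the following property. If $h\in C(\overline{B_1^+})$ belongs to $S(\lambda,\Lambda,0)$ in $B_1^+$ and vanishes on $T_1$, then some $p=ax_n$ satisfies
\[
|a|\leq C\|h\|_{L^\infty(B_1^+)},\qquad |h-p|\leq C\|h\|_{L^\infty(B_1^+)}|x|^{1+\alpha_1}\quad\mbox{in }B_{1/2}^+.
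\]
\end{lemma}

\begin{lemma}\label{l-2}
There are universal $\alpha_2\in(0,1)$ and $C$ with the following property. If $h\in C(\overline{B_1^+})$ solves $F(D^2h)=0$ in $B_1^+$ and vanishes on $T_1$, then some $p=x_n(a+b\cdot x)$ satisfies $F(D^2p)=0$ and
\[
|a|+|b|\leq C\|h\|_{L^\infty(B_1^+)},\qquad |h-p|\leq C\|h\|_{L^\infty(B_1^+)}|x|^{2+\alpha_2}\quad\mbox{in }B_{1/2}^+.
\]
\end{lemma}

We also quote the Alexandrov--Bakel'man--Pucci (ABP) estimate and the solvability of Pucci's equations \cite[Proposition 3.3 and Corollary 3.10]{CCKS}.

\begin{lemma}\label{l-std}
Let $U\subset B_1$ be open and $f\in L^n(U)$.
\begin{enumerate}
\item[(i)] If $v\in C(\overline U)$ is a viscosity (in particular, a $W^{2,n}_{\rm loc}$) solution of $\cM^+(D^2v)\geq-|f|$ in $U$, then $\sup_Uv\leq\sup_{\partial U}v+C\|f\|_{L^n(U)}$ with $C$ universal.
\item[(ii)] If $U$ is a half ball, each of the equations $\cM^{\pm}(D^2w)=f$ has a solution in $W^{2,n}_{\rm loc}(U)\cap C(\overline U)$ with any given continuous boundary values.
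\end{enumerate}
\end{lemma}

To treat the two theorems together, fix $k\in\{1,2\}$ and set
\begin{equation}\label{e-pair}
F^{\pm}=M^{\pm}(\cdot,\lambda,\Lambda)\quad\mbox{if }k=1,\qquad F^+=F^-=F\quad\mbox{if }k=2.
\end{equation}
In both cases $F^-\leq F^+$, $F^\pm(0)=0$ and
\begin{equation}\label{e-ell}
\cM^-(Y)\leq F^{\pm}(X+Y)-F^{\pm}(X)\leq\cM^+(Y).
\end{equation}
We work with the inequalities
\begin{equation}\label{e-main}
F^+(D^2u)\geq-|f|,\qquad F^-(D^2u)\leq|f|.
\end{equation}
Unless stated otherwise, $C$ denotes a universal constant from now on.

The usual exterior sphere barrier shows that $u$ is small near an almost flat boundary.

\begin{lemma}\label{l-bar}
Let $0<\delta\leq1/8$ and $B_1\cap\{x_n>\delta\}\subset\Omega_1\subset\{x_n\geq-\delta\}$. Let $u$ satisfy \eqref{e-main} in $\Omega_1$, with
\[
|u|\leq1\ \mbox{ in }\Omega_1,\qquad |u|\leq\delta\ \mbox{ on }(\partial\Omega)_1,\qquad\|f\|_{L^n(\Omega_1)}\leq\delta.
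\]
Then $|u(z)|\leq C_0\delta$ for all $z\in\overline\Omega$ with $|z'|\leq1/2$ and $|z_n|\leq\delta$, where $C_0$ is universal.
\end{lemma}

\begin{proof}
Put $\bar z=(z',-\delta)$, $\rho(x)=|x-\bar z+e_n|$ and $\psi=1-\rho^{-q}$ with $q=n^2\Lambda/\lambda$. In $\{x_n\geq-\delta\}$ we have $\rho^2\geq1+|x-\bar z|^2$ and
\[
\cM^+(D^2\psi)=q\rho^{-q-2}\big((n-1)\Lambda-(q+1)\lambda/n\big)\leq0.
\]
Since $|\bar z|\leq5/8$, in this half space $\psi\geq0$, and $\psi\geq c$ where $|x|=3/4$, with $c>0$ universal. Hence $v=\pm u-\psi/c$ satisfies $\cM^+(D^2v)\geq-|f|$ in $\Omega_{3/4}$ and $v\leq\delta$ on the boundary of this set. The ABP estimate gives $v(z)\leq C\delta$. Finally, $\psi(z)\leq1-(1+2\delta)^{-q}\leq2q\delta$.
\end{proof}

The next lemma takes the place of compactness. It removes the right-hand side and changes the boundary values at the same time.

\begin{lemma}\label{l-rep}
Let $U=B_{1/2}^+$, let $u\in C(\overline U)$ satisfy \eqref{e-main} in $U$ with $f\in L^n(U)$, and let $\phi\in C(\partial U)$. Then there is $h\in C(\overline U)$ such that
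\[
F^+(D^2h)\geq0\geq F^-(D^2h)\ \mbox{ in }U,\qquad h=\phi\ \mbox{ on }\partial U,
\]
and
\begin{equation}\label{e-rep}
\|u-h\|_{L^\infty(U)}\leq\|u-\phi\|_{L^\infty(\partial U)}+C\|f\|_{L^n(U)}.
\end{equation}
\end{lemma}

\begin{proof}
Solve $\cM^{\pm}(D^2w^{\pm})=\mp|f|$ in $U$ with $w^{\pm}=\phi-u$ on $\partial U$. By the ABP estimate, $|w^{\pm}|$ is bounded by the right side of \eqref{e-rep}, and $w^-\leq w^+$ because $\cM^+(D^2w^--D^2w^+)\geq2|f|\geq0$. Put $\underline u=u+w^-$ and $\overline u=u+w^+$. Both equal $\phi$ on $\partial U$. If $\varphi$ is a test function for $u+w^{\pm}$, then $\varphi-w^\pm$ is one for $u$. So \eqref{e-ell} and \eqref{e-main} give
\[
F^+(D^2\underline u)\geq0,\qquad F^-(D^2\overline u)\leq0.
\]
Define
\[
h=\sup_{v\in\cA}v,\qquad\cA=\{v\in C(\overline U):\ \underline u\leq v\leq\overline u,\ F^+(D^2v)\geq0\mbox{ in }U\}.
\]
Since $\underline u\leq h\leq\overline u$, the function $h$ satisfies \eqref{e-rep} and attains the values $\phi$ continuously.

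To see that $h$ is continuous in $U$, let $\omega$ be a strictly increasing modulus of continuity for both $\underline u$ and $\overline u$. Take $v\in\cA$ and $z\neq0$, and put $V=U\cap(U-z)$. If $x\in\partial V$, then $x$ or $x+z$ lies on $\partial U$, where $\underline u=\overline u$. Thus
\[
v(x+z)\leq\overline u(x+z)\leq\underline u(x)+\omega(|z|).
\]
The subsolution $\max\{\underline u,\,v(\cdot+z)-2\omega(|z|)\}$ in $V$ therefore equals $\underline u$ near $\partial V$. It lies below $\overline u$, so its extension by $\underline u$ belongs to $\cA$. It follows that $h(x)\geq h(x+z)-2\omega(|z|)$ whenever $x,x+z\in U$. So $h$ is continuous. As a supremum of subsolutions it is a subsolution \cite[Lemma 4.2]{CIL}, that is, $h\in\cA$.

Suppose finally that $\varphi\in C^2$ touches $h$ from below at $x_0\in U$ and that $F^-(D^2\varphi(x_0))>0$. Then $\varphi$ cannot touch $\overline u$ from below at $x_0$, so $h(x_0)<\overline u(x_0)$. For small $\varepsilon>0$, the function $\varphi_\varepsilon=\varphi+\varepsilon(\varepsilon^2-2|x-x_0|^2)$ satisfies
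\[
F^+(D^2\varphi_\varepsilon)\geq F^-(D^2\varphi_\varepsilon)>0\quad\mbox{and}\quad\varphi_\varepsilon<\overline u\quad\mbox{in }B_\varepsilon(x_0),
\]
and $\varphi_\varepsilon<h$ on $\partial B_\varepsilon(x_0)$. Replacing $h$ by $\max\{h,\varphi_\varepsilon\}$ in this ball gives a member of $\cA$ that exceeds $h$ at $x_0$, which is impossible. Hence $F^-(D^2h)\leq0$.
\end{proof}

\section{Boundary $C^{1,\alpha}$ and $C^{2,\alpha}$ regularity}\label{S3}
We first show that the flat estimates remain true, up to an error $C\delta$, when the data are of size $\delta$.

\begin{lemma}\label{l-app}
Under the assumptions of Lemma \ref{l-bar}, there is $p=x_n(a+b\cdot x)$, with $b=0$ if $k=1$, such that $|a|+|b|\leq C$, $F^\pm(D^2p)=0$ and
\[
|u-p|\leq C\big(|x|^{k+\alpha_k}+\delta\big)\quad\mbox{in }\Omega_{1/4}.
\]
\end{lemma}

\begin{proof}
The function $v=u(\cdot+\delta e_n)$ is continuous on $\overline{B_{1/2}^+}$, and $|v|\leq C_0\delta$ on $T_{1/2}$ by Lemma \ref{l-bar}. Apply Lemma \ref{l-rep} to $v$ with
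\[
\phi=v-\max\{-C_0\delta,\min\{v,C_0\delta\}\}.
\]
The resulting $h$ vanishes on $T_{1/2}$ and satisfies $|v-h|\leq C\delta$, so $|h|\leq C$. Lemma \ref{l-1} or Lemma \ref{l-2}, applied to $4h(x/2)$, gives $p$ of the required form with $|h-p|\leq C|x|^{k+\alpha_k}$ in $B_{1/4}^+$.

Let $x\in\Omega_{1/4}$. If $x_n>\delta$, then $y=x-\delta e_n\in B_{1/4}^+$ and $|y|\leq|x|$. Hence
\[
\begin{aligned}
|u(x)-p(x)|&\leq|v(y)-h(y)|+|h(y)-p(y)|+|p(y)-p(x)|\\
&\leq C\big(|x|^{k+\alpha_k}+\delta\big).
\end{aligned}
\]
Otherwise $|x_n|\leq\delta$, and $|u(x)|+|p(x)|\leq C\delta$ by Lemma \ref{l-bar}.
\end{proof}

Now fix $0<\alpha<\alpha_k$. Given $A\geq1$ and $0<\delta\leq1/8$, we call $u$ \emph{normalized} in $\Omega$ if it satisfies \eqref{e-main} in $\Omega_1$ for some pair of the form \eqref{e-pair}, and
\[
\begin{gathered}
|u|\leq1\ \mbox{ in }\Omega_1,\qquad\|f\|_{L^n(\Omega_s)}\leq\delta s^{k-1+\alpha}\ \mbox{ for }0<s\leq1,\\
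|u|\leq H|x|^{k+\alpha}\ \mbox{ on }(\partial\Omega)_1,\qquad\partial\Omega\mbox{ is }C^{k,\alpha}\mbox{ at }0\mbox{ with constant }K,
\end{gathered}
\]
for some $H,K\geq0$ with
\begin{equation}\label{e-small}
H+2AK\leq\delta.
\end{equation}

We record how \eqref{e-main} rescales. If $\deg P\leq k$, $F^\pm(D^2P)=0$ and $r,\mu>0$, then $(u-P)(ry)/\mu$ satisfies \eqref{e-main} in $\Omega_1/r$ with
\begin{equation}\label{e-scale}
\tilde F^{\pm}(X)=\frac{r^2}{\mu}F^{\pm}\Big(\frac{\mu}{r^2}X+D^2P\Big),\qquad\tilde f(y)=\frac{r^2}{\mu}f(ry).
\end{equation}
The new pair is again of the form \eqref{e-pair}, with the same $\lambda$ and $\Lambda$, and
\begin{equation}\label{e-scalef}
\|\tilde f\|_{L^n((\Omega/r)\cap B_s)}=\frac r\mu\|f\|_{L^n(\Omega_{rs})}.
\end{equation}

\begin{lemma}\label{l-step}
There are $A\geq1$, $\delta\in(0,1/8]$ and $\eta\in(0,1/4]$, depending only on $n,\lambda,\Lambda,\alpha$, with the following property. If $u$ is normalized in $\Omega$, then there is a polynomial $P$ with $\deg P\leq k$ and $\|P\|\leq A$ such that
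\[
\tilde u(y)=\eta^{-k-\alpha}(u-P)(\eta y)
\]
is normalized in $\Omega/\eta$.
\end{lemma}

\begin{proof}
Whatever $A$ and $\delta$ are, \eqref{e-small} gives $H\leq\delta$ and $2K\leq\delta$. So Lemma \ref{l-app} provides $p=x_n(a+b\cdot x)$. With $Q$ from Definition \ref{d-b}, set
\[
P=p-aQ+tx_n^2=a(x_n-Q)+x_n(b\cdot x+tx_n).
\]
If $k=1$, take $t=0$, so that $P=p$. If $k=2$, choose $t$ so that $F(D^2P)=0$. This is possible with $|t|\leq CK$, since $|F(D^2p-aD^2Q)|\leq CK$ and $F(D^2P)$ increases continuously in $t$ at a rate of at least $2\lambda$.

In both cases $\|P-p\|\leq CK\leq C\delta$. By Lemma \ref{l-app} and \eqref{e-geo}, there is a universal $C_*\geq1$, independent of $A$ and $\delta$, such that $\|P\|\leq C_*$ and
\begin{align}
|u-P|&\leq C_*\big(|x|^{k+\alpha_k}+\delta\big)&&\mbox{in }\Omega_{1/4},\label{e-in}\\
|P|&\leq C_*K|x|^{k+\alpha}&&\mbox{on }(\partial\Omega)_1.\label{e-bd}
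\end{align}
Take $A=C_*$, then $\eta\leq1/4$ with $\eta^{\alpha}\leq1/2$ and $A\eta^{\alpha_k-\alpha}\leq1/2$, and then $\delta=\eta^{k+\alpha}/(2A)$.

By \eqref{e-in}, $|\tilde u|\leq1$ in $(\Omega/\eta)\cap B_1$. By \eqref{e-scale} and \eqref{e-scalef}, the differential inequalities and the bound on $f$ are preserved. By \eqref{e-bd} and Remark \ref{r-geo}, the boundary conditions hold with $\tilde H=H+AK$ and $\tilde K=K/2$. Since $\tilde H+2A\tilde K=H+2AK$, condition \eqref{e-small} is preserved too.
\end{proof}

It remains to normalize the given solution and to add up the polynomials.

\begin{proof}[\textbf{Proof of Theorems \ref{t-1} and \ref{t-2}}]
We may assume that $E>0$. Let $R=P_g+tx_n^2$, where $t=0$ if $k=1$, and $t$ is determined by $F(D^2R)=f(0)$ if $k=2$. Then $|t|+\|R\|\leq CE$. If $k=2$, replace $F$ by $F(\cdot+D^2R)-f(0)$ and $f$ by $f-f(0)$. In both cases $u-R$ now satisfies \eqref{e-main}, with $\|f\|_{L^n(\Omega_s)}\leq CEs^{k-1+\alpha}$ for $0<s<1$. Put
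\[
r=\Big(\frac{\delta}{4A(1+K)}\Big)^{1/\alpha},\qquad u_0(y)=\frac{(u-R)(ry)}{\mu}.
\]
The boundary of $\Omega/r$ has constant $r^\alpha K\leq\delta/(4A)$. On its part in $B_1$, \eqref{e-geo} gives $y_n^2\leq|y|^{2+\alpha}$, so $|(u-R)(ry)|\leq CE|y|^{k+\alpha}$ there. By \eqref{e-scale} and \eqref{e-scalef}, $u_0$ is thus normalized in $\Omega/r$, with $H=\delta/2$, if $\mu=CE/\delta$ with $C$ large.

From here on $C$ may also depend on $\alpha$. Repeated use of Lemma \ref{l-step} gives polynomials $P_j$ and normalized functions $u_{j+1}(y)=\eta^{-k-\alpha}(u_j-P_j)(\eta y)$ for $j\geq0$. With $q_j(y)=\eta^{j(k+\alpha)}P_j(y/\eta^j)$, this means that
\[
u_0(y)-\sum_{j<m}q_j(y)=\eta^{m(k+\alpha)}u_m(y/\eta^m),\qquad m\geq0.
\]
Since $\|q_j\|\leq A\eta^{j\alpha}$, the sum $q=\sum_jq_j$ is a polynomial with $\deg q\leq k$ and $\|q\|\leq2A$. Let $y\in\Omega/r$ and $\eta^{m+1}\leq|y|<\eta^m$. Then $|u_m(y/\eta^m)|\leq1$, and $|q_j(y)|\leq A\eta^{mk+j\alpha}$ for $j\geq m$. Therefore
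\[
|u_0(y)-q(y)|\leq(1+2A)\eta^{m(k+\alpha)}\leq C|y|^{k+\alpha}.
\]
So $P(x)=R(x)+\mu q(x/r)$ satisfies
\[
\|P\|\leq CEr^{-k},\qquad|u(x)-P(x)|\leq CE(|x|/r)^{k+\alpha}\quad\mbox{in }\Omega_r.
\]
The last bound also holds in $\Omega_1\setminus B_r$, where $|u|+|P|\leq CE(|x|/r)^k$. As $r^{-k-\alpha}=C(1+K)^{1+k/\alpha}$, both theorems follow.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ca} L. A. Caffarelli, Interior a priori estimates for solutions of fully nonlinear equations, Ann. of Math. 130 (1989), 189--213.

\bibitem{CC} L. A. Caffarelli, X. Cabr\'e, Fully Nonlinear Elliptic Equations, Amer. Math. Soc. Colloq. Publ. 43, 1995.

\bibitem{CCKS} L. A. Caffarelli, M. G. Crandall, M. Kocan, A. \'Swi\c{e}ch, On viscosity solutions of fully nonlinear equations with measurable ingredients, Comm. Pure Appl. Math. 49 (1996), 365--397.

\bibitem{CIL} M. G. Crandall, H. Ishii, P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, Bull. Amer. Math. Soc. 27 (1992), 1--67.

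\bibitem{DS} D. De Silva, O. Savin, $C^\infty$ regularity of certain thin free boundaries, arXiv:1402.1098.

\bibitem{DL} J. Dong, X. Li, Boundary regularity for fully nonlinear singular elliptic equations, arXiv:2609.34238.

\bibitem{GWZ} T. Guan, L. Wang, C. Zhou, Boundary pointwise regularity for the Poisson problem on uniform domain, arXiv:2509.17690.

\bibitem{Je} D. Jesus, Splitting of viscosity solutions, arXiv:2611.04882.

\bibitem{Kr} N. V. Krylov, Boundedly inhomogeneous elliptic and parabolic equations in a domain, Izv. Akad. Nauk SSSR Ser. Mat. 47 (1983), 75--108.

\bibitem{LiZ} D. Li, K. Zhang, Regularity for fully nonlinear elliptic equations with oblique boundary conditions, Arch. Ration. Mech. Anal. 228 (2018), 923--967.

\bibitem{LWZ} Y. Lian, L. Wang, K. Zhang, Pointwise regularity for fully nonlinear elliptic equations in general forms, arXiv:2012.00324.

\bibitem{LZ} Y. Lian, K. Zhang, Boundary pointwise $C^{1,\alpha}$ and $C^{2,\alpha}$ regularity for fully nonlinear elliptic equations, J. Differential Equations 269 (2020), 1172--1191; arXiv:1901.06060.

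\bibitem{MW} F. Ma, L. Wang, Boundary first order derivative estimates for fully nonlinear elliptic equations, J. Differential Equations 252 (2012), 988--1002.

\bibitem{SS} L. Silvestre, B. Sirakov, Boundary regularity for viscosity solutions of fully nonlinear elliptic equations, Comm. Partial Differential Equations 39 (2014), 1694--1717.

\end{thebibliography}

\end{document}
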